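\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\acts}{\curvearrowright}
\newcommand{\ra}{\rightarrow}
\newcommand{\sq}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\mscr}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{$\R$--trees and chain conditions on arc-stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finitely generated group act minimally on an $\R$--tree satisfying the ascending chain condition. We show that each point-stabiliser has finitely many orbits of directions and is finitely generated relative to their stabilisers, and we describe point-stabilisers by means of a simplicial tree. No accessibility assumption is needed. In particular, for any action of a finitely generated group on an $\R$--tree, point-stabilisers are finitely generated as soon as direction-stabilisers are. An action of the free group $F_3$ shows that finite generation of arc-stabilisers does not suffice.
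\end{abstract}

\maketitle

\section{Introduction}

Let a finitely generated group $G$ act minimally on a simplicial tree. By Bass--Serre theory, each vertex-stabiliser has finitely many orbits of incident edges, and it is generated by a finite set together with the stabilisers of finitely many of these edges. Thus finite generation passes from edge-stabilisers to vertex-stabilisers. So does type $F_n$, provided that $G$ is of type $F_n$ \cite{HW21}.

For actions on $\R$--trees, such statements have only been available under strong assumptions. They are known for very small actions of free groups and free products \cite{GL95,Hor17}, and finiteness of the number of orbits of directions at branch points is stated in \cite[Theorem~2.26]{Deb26} for superstable actions with finitely generated arc-stabilisers. The closest result to ours is a theorem of Fioravanti \cite{Fio26}, which allows large arc-stabilisers and is applied in \cite{Fio25} to automorphisms of special groups. There, $G$ is finitely presented and torsion-free, and finite intersections of arc-stabilisers are finitely generated and root-closed. In addition, the family formed by these intersections and by certain cyclic extensions of arc-stabilisers must have chains of bounded length, and $G$ must be \emph{accessible} over it. Fioravanti points out that the assumptions on finite presentability, torsion and roots are there for simplicity. Accessibility, on the other hand, drives his proof.

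We show that a chain condition is all that is needed. The terminology is recalled below the statement, and Theorem~\ref{thm:main} gives a relative version.

\begin{thmintro}\label{thmA}
Let $G$ be a finitely generated group and let $G\acts T$ be a minimal $\R$--tree satisfying the ascending chain condition. Let $\mc{F}$ be the family of arc-stabilisers and $\mscr{E}$ that of elliptic subgroups.
\begin{enumerate}
\item For every $x\in T$, the stabiliser $G_x$ has finitely many orbits of directions at $x$. It is generated by a finite set together with the stabilisers of finitely many directions at $x$, and these lie in $\mc{F}$.
\item Only finitely many orbits of points $x\in T$ have $G_x\not\in\mc{F}$. If the descending chain condition also holds, there are finitely many orbits of branch points and of directions at branch points.
\item The group $G$ acts on a simplicial tree, with finite quotient and relative to $\mscr{E}$, so that each vertex group lies in $\mscr{E}$ or is of axial or Seifert type. Each edge group lies in $\mc{F}$ or is a point-stabiliser of an adjacent vertex group of axial or Seifert type.
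\item If the elements of $\mc{F}$ are root-closed, every subgroup of $G$ that preserves neither a point nor a line of $T$ is non-elliptic in a splitting of $G$ over $\mc{F}\cup{\rm Ess}(\mc{F},\mscr{E})$ relative to $\mscr{E}$.
\end{enumerate}
\end{thmintro}

The \emph{ascending chain condition} (ACC) asks that the pointwise stabilisers of any decreasing sequence of arcs be eventually constant. The \emph{descending chain condition} (DCC) asks the same of any increasing sequence of arcs contained in a fixed arc. Neither requires a uniform bound. A \emph{direction} at $x$ is a component of $T\setminus\{x\}$, and $x$ is a \emph{branch point} if it has at least three directions. A subgroup of axial or Seifert type preserves a subtree of $T$, with kernel in $\mc{F}$, that is respectively a line or the tree dual to an arational foliation on a $2$--orbifold. A subgroup is \emph{root-closed} if it contains every element of $G$ of which it contains a positive power. As in \cite{Fio26}, the family ${\rm Ess}(\mc{F},\mscr{E})$ consists of the groups $K\rtimes\gen{\gamma}$, where $K\in\mc{F}$ is the fibre of a quadratically hanging subgroup relative to $\mscr{E}$ and $\gamma$ lifts an essential simple closed curve.

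Bounded chains give both ACC and DCC, so Theorem~\ref{thmA} contains the main theorem of \cite{Fio26}. It also contains the statement on superstable actions quoted above. Part~(3) should be compared with Guirardel's structure theorem \cite{Gui08}, which yields a splitting under ACC if stabilisers of unstable arcs are finitely generated and not properly contained in conjugates of themselves. We need neither assumption, though we do use his theorem for actions with trivial arc-stabilisers.

The ACC is automatic when direction-stabilisers are finitely generated. As a consequence, the simplicial statements extend to all $\R$--trees, with directions in place of edges.

\begin{corintro}\label{corB}
Let $G\acts T$ be any isometric action on an $\R$--tree and let $n\geq 1$. If $G$ and all direction-stabilisers are of type $F_n$, then so are all point-stabilisers. In particular, this holds for finite generation and for finite presentability.
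\end{corintro}

One may hope that Theorem~\ref{thmA}(1) holds with no chain condition at all, or that Corollary~\ref{corB} holds with arcs in place of directions. Both statements are false, even for actions of free groups that are stable in the sense of \cite{BF95}.

\begin{thmintro}\label{thmC}
The group $G=F_3$ has a minimal action on an $\R$--tree $T$ with the following properties. All arc-stabilisers are finitely generated and every arc contains a stable arc. For some $x\in T$, the group $G_x$ has infinitely many orbits of directions at $x$, and it is not generated by a finite set together with the stabilisers of finitely many directions at $x$.
\end{thmintro}

The DCC cannot be dropped from Theorem~\ref{thmA}(2) either (Example~\ref{ex:dcc}), and Minasyan's examples \cite{Min16} show that part~(3) fails without ACC.

The proof of Theorem~\ref{thmA} is a transfinite induction on the depth of chains of arc-stabilisers. At each step we fold a Cayley graph onto $T$ and show that a certain index cannot increase. This index is modelled on that of Gaboriau and Levitt \cite{GL95}. Following a weighted count along a sequence of folds is an idea from the simplicial accessibility theorems of Dunwoody, Weidmann and Hill \cite{Dun98,Wei12,Hil21}. Part~(1) and the bound on branch points do not use the Rips machine.

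Section~\ref{sect:main} contains the proofs of Theorem~\ref{thmA} and Corollary~\ref{corB}, and Section~\ref{sect:examples} that of Theorem~\ref{thmC}.

\section{Preliminaries}

\subsection{Generalities}

All actions on $\R$--trees are isometric, and actions on simplicial trees have no inversions. Arcs are compact and nondegenerate. Subtrees are nonempty convex subsets, and they need not be closed. We write $G(Y)$ for the pointwise stabiliser of $Y\sq T$ and $G_Y$ for its setwise stabiliser. A nondegenerate subtree is \emph{stable} if all its arcs have the same pointwise stabiliser.

If $d$ is a direction at $x$, the arcs $[x,y]$ with $y\in d$ are its \emph{initial arcs}. The stabiliser $G_d\leq G_x$ is the directed union of their pointwise stabilisers.

\begin{lem}\label{lem:acc}
An action $G\acts T$ satisfies ACC if and only if each $G_d$ fixes an initial arc of $d$. In this case, an elliptic subgroup that preserves a subtree $Y$ fixes a point of $Y$.
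\end{lem}
\begin{proof}
The forward implication is clear. Conversely, let the arcs $[x_n,y_n]$ decrease to $[x,y]$, where possibly $x=y$. The stabilisers of $[x_n,x]$ and of $[y,y_n]$ are eventually constant, hence so are those of $[x_n,y_n]$.

Suppose that $H$ preserves $Y$ and fixes a point. Then $H$ fixes the projection $u$ of this point to the closure of $Y$. If $u\not\in Y$, then $H$ fixes the direction at $u$ containing $Y$. So it fixes an initial arc of this direction, and any such arc meets $Y$.
\end{proof}

Under ACC, we can define the \emph{level} of an arc by well-founded recursion, as the ordinal
\[ \rho(I):=\sup\{\rho(J)+1\mid J\sq I \text{ is an arc with } G(J)\neq G(I)\}. \]
If $J\sq I$, then $\rho(J)\leq\rho(I)$, and equality implies $G(J)=G(I)$. The arcs of level $0$ are the stable ones, and every arc contains one. The \emph{level} of a direction is the least level of its initial arcs.

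\subsection{Systems of isometries}

A \emph{system of isometries} consists of a finite disjoint union $D$ of compact intervals and of a finite set of isometries between compact subintervals of $D$, closed under inversion. These are its \emph{generators}, and their compositions are its \emph{words}.

The following is Imanishi's theorem \cite[Theorem~3.1]{GLP94}. The two cases correspond to families of finite orbits and to minimal components. We have further subdivided the former along the orbits of their midpoints and of the points of $P_0$.

\begin{thm}\label{thm:imanishi}
Every finite set $P_0\sq D$ is contained in a finite set $P\supseteq\partial D$ such that each component $c$ of $D\setminus P$ satisfies one of the following.
\begin{enumerate}[(a)]
\item Every generator whose domain meets $c$ is defined on $c$ and maps it onto a component of $D\setminus P$. No word maps $c$ to itself reversing its orientation.
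\item For every $y\in c$ and every open interval $U\sq c$, some word maps a neighbourhood of $y$ into $U$.
\end{enumerate}
\end{thm}

We also need a form of the ``segment closed'' property of Gaboriau, Levitt and Paulin \cite{GLP94,GLP95}. We include a proof of the version that we use.

\begin{lem}\label{lem:closed}
Let $[a,b]\sq D$ be an interval and $\alpha\colon[a,b]\ra D$ an isometric embedding. Suppose that, at each point of $(a,b)$, both one-sided germs of $\alpha$ are germs of words. Then $\alpha$ agrees with a word on some interval $[b-\epsilon,b]$.
\end{lem}
\begin{proof}
Let $E$ be the set of endpoints of domains of generators. Consider the two-sided germs of isometries that take a point of $E$ to a point of $E$ and whose two one-sided germs are germs of words. There are finitely many of them. So there is $\eta>0$ such that each extends to an interval of radius $\eta$, and is given by a word on either half of it. We call these extensions \emph{shortcuts}. Every one-sided germ of a composition of generators and shortcuts is the germ of a word.

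Fix $y\in(a,b)$ with $b-y<\eta$. Consider the compositions $w$ of generators and shortcuts that agree with $\alpha$ on $[y,z]$ for some $z\in(y,b]$, and in which every shortcut is applied to an image of $[y,z]$ containing its centre. By hypothesis, there is such a composition. Choose $w$ with the least number of generators, and then choose $z$ maximal. It suffices to show that $z=b$.

If $z<b$, then at some letter of $w$ the image of $z$ is an endpoint of the domain. Such a letter is not a shortcut, since $z-y<\eta$. Write $w=w_3w_2w_1$, where $w_2$ runs from the first such letter to the last. Then $w_1(z)$ and $w_2w_1(z)$ lie in $E$, while $w_1$ and $w_3$ extend past $z$ and $w_2w_1(z)$ respectively. The germ of $w_3^{-1}\alpha w_1^{-1}$ at $w_1(z)$ therefore defines a shortcut, which agrees with $w_2$ on $w_1([y,z])$. Substituting it for $w_2$ lowers the number of generators, a contradiction.
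\end{proof}

\subsection{Transverse coverings}

A \emph{transverse covering} of $T$ is an invariant family of nondegenerate closed subtrees, any two of which share at most one point, such that each arc is covered by finitely many of them. Its \emph{skeleton} is the simplicial tree with a vertex for each subtree and for each point lying in two subtrees, and with edges given by incidence.

An action $V\acts Y$ with trivial arc-stabilisers is \emph{axial} if $Y$ is a line and $V$ is finitely generated with dense orbits. It is of \emph{Seifert type} if it is dual to an arational measured foliation on a compact hyperbolic $2$--orbifold with fundamental group $V$. In both cases, point-stabilisers are finite or are boundary subgroups, and only finitely many orbits of points have nontrivial stabiliser.

A group is \emph{finitely generated relative} to a finite family of subgroups if it is generated by these and a finite set. In a splitting relative to this family with finite quotient graph, each vertex group is then finitely generated relative to its incident edge groups and finitely many conjugates of members of the family \cite[Lemma~1.12]{Gui08}. The next result is the case of \cite[Theorem~5.1]{Gui08} with trivial arc-stabilisers, which goes back to Rips and Sela. There are no simplicial pieces, as they would give a free splitting. For finiteness of the skeleton, see \cite[Section~1.5]{Gui08}.

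\begin{thm}\label{thm:guirardel}
Let $Q\acts Y$ be a nontrivial minimal $\R$--tree with trivial arc-stabilisers. Suppose that $Q$ is finitely generated relative to a finite family of elliptic subgroups, and that it has no free splitting relative to this family. Then $Y$ has a transverse covering by subtrees on which the stabilisers act with axial or Seifert type, and the skeleton has finitely many orbits of edges.
\end{thm}

\section{The main theorem}\label{sect:main}

This section is devoted to Theorem~\ref{thm:main}, a relative form of Theorem~\ref{thmA} that is suited to induction. The idea is to partition $T$ into subtrees, called blocks, whose directions have non-maximal level. Once the blocks are collapsed, arc-stabilisers become piecewise constant, and an index argument shows that stabilisers of blocks are relatively finitely generated. We can then repeat the argument inside each block.

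\begin{defn}\label{defn:model}
A \emph{model} of $G\acts T$ is a simplicial $G$--tree with finitely many orbits of edges, whose vertices are invariantly divided into \emph{point vertices} and \emph{dynamical vertices}, so that the following hold.
\begin{enumerate}[(M1)]
\item Stabilisers of point vertices are elliptic in $T$, and every subgroup that is elliptic in $T$ fixes a point vertex.
\item The stabiliser of an edge between point vertices is the stabiliser of a direction of $T$.
\item The stabiliser $V$ of a dynamical vertex preserves a stable subtree $Y\sq T$ and contains $G(Y)$, and $V/G(Y)\acts Y$ is axial or of Seifert type. All neighbours of this vertex are point vertices, and the set of incident edges injects $V$--equivariantly into $Y$.
\end{enumerate}
\end{defn}

If a vertex group of a simplicial $G$--tree preserves a subtree of $T$, and the incident edge groups are elliptic in $T$, we can \emph{blow up} the vertex to a model of its action on that subtree. We always attach the old edges to point vertices, which is possible by (M1) and Lemma~\ref{lem:acc}.

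\begin{defn}
A \emph{marking} of $G\acts T$ consists of points $x_1,\dots,x_k\in T$ and subgroups $H_i\leq G_{x_i}$, with $k\geq 1$, such that $G$ is finitely generated relative to the $H_i$ and $T$ is the convex hull of $\bigcup_iG\cdot x_i$.
\end{defn}

\begin{thm}\label{thm:main}
Let $G\acts T$ be a marked action satisfying ACC.
\begin{enumerate}
\item For every $x\in T$, the group $G_x$ has finitely many orbits of directions at $x$. It is generated by a finite set, the stabilisers of finitely many directions at $x$, and finitely many conjugates $gH_ig^{-1}$ with $gx_i=x$.
\item If DCC holds, there are finitely many orbits of branch points.
\item The action has a model.
\end{enumerate}
\end{thm}

The theorem is obvious when $T$ is a point. Until it is proved, we fix a marked action satisfying ACC on a nondegenerate tree $T$.

\subsection{Blocks}

Let $G$ be generated by the $H_i$ and a finite set $\Sigma$. Let $X$ be the graph with vertex set $\bigsqcup_iG/H_i$ that has, for each $g\in G$, edges from $gH_1$ to $gsH_1$ for $s\in\Sigma$ and to $gH_i$ for $i>1$. It is connected, and $G$ acts freely on its edges with finitely many orbits. Let $f\colon X\ra T$ be an equivariant map with $f(H_i)=x_i$ that is constant or injective on each edge $e$, and set $I_e:=f(e)$. Every arc of $T$ is covered by finitely many of the $I_e$.

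By compactness, each arc can be subdivided into finitely many arcs, each contained in an initial arc realising the level of some direction. Apply this to the $I_e$. We find that the levels of the directions of $T$ have a maximum $\lambda$, and that, after an equivariant finite subdivision of $X$, all nondegenerate $I_e$ have level at most $\lambda$. Theorem~\ref{thm:main} will be proved by induction on $\lambda$.

Two points of $T$ lie in the same \emph{block} if they are equal or the arc between them is a finite union of arcs of level $<\lambda$. The blocks form an invariant partition of $T$ into at least two subtrees. When $\lambda=0$, they are points. A \emph{top arc} is an arc of level $\leq\lambda$ that is not contained in a block. Top arcs have level exactly $\lambda$, so nested top arcs have the same stabiliser.

An \emph{exit} of a block $Y$ is a component $\delta$ of $T\setminus Y$, considered together with $Y$. An arc \emph{crosses} it if it meets both $Y$ and $\delta$. The frontier of $\delta$ is a single point $u$. If $u\in Y$, then $\delta$ is a direction $d$ at $u$. Otherwise, let $d$ be the direction at $u$ containing $Y$. In both cases, an arc crosses $\delta$ exactly when it contains an initial arc of $d$. It follows that $d$ has level $\lambda$ and that
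\begin{equation}\label{eq:exit}
G_{\delta}=G_d=G(I)\quad\text{for every top arc $I$ crossing $\delta$.}
\end{equation}

\subsection{The index}

A \emph{side} is a pair $(e,\delta)$, where $e$ is an edge of $X$ and $\delta$ is an exit, of some block $Y$, that is crossed by $I_e$. Its \emph{base points} are the points of $e\cap f^{-1}(Y)$. The next definition describes the stages of the folding process. These will not be graphs in general.

\begin{defn}
A \emph{state} is a pair of $G$--invariant equivalence relations, one on the points of $X$ and one on sides, such that:
\begin{enumerate}[(S1)]
\item equivalent points map to the same block, and points of a single edge that map to the same block are equivalent;
\item equivalent sides have the same exit and equivalent base points;
\item $(e,\delta)$ is equivalent to $(ge,\delta)$ for all $g\in G_{\delta}$.
\end{enumerate}
We write $S\leq S'$ if $S'$ is coarser than $S$. The classes of points are the \emph{nodes} of $S$, and the classes of sides are the \emph{sides} of $S$. Each side of $S$ is based at a node.
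\end{defn}

By (S2) and (S3), a side of $S$ has the same stabiliser as its exit. Equivalently:
\begin{equation}\label{eq:orbit}
\text{two sides of $S$ with the same exit and in the same $G$--orbit are equal.}
\end{equation}

The \emph{weight} of a node $p$ is $w(p):=1/m$ if $p$ contains no vertex of $X$ and all sides at $p$ have the same stabiliser, of index $m\leq 2$ in $G_p$. In all other cases we set $w(p):=0$ and call $p$ \emph{thick}. Weights cannot increase when we pass to a coarser state. Let $v(p)$ be the number of $G_p$--orbits of sides at $p$. The \emph{index} of $S$ is the following sum over orbits of nodes:
\[ \iota(S):=\sum_{G\cdot p}\big(v(p)-2w(p)\big). \]
A node that contains no vertex has two sides with distinct exits, and these lie in distinct orbits if the weight is $1$. Hence every term of the sum is a non-negative integer or $\infty$.

A state is \emph{tame} if its index is finite and the stabiliser of each node is generated by a finite set, the stabilisers of finitely many sides at this node, and the stabilisers of finitely many vertices of $X$ in it. For tame states $S\leq S'$, we call $S'$ a \emph{reduction} of $S$ if either $\iota(S')<\iota(S)$, or $\iota(S')=\iota(S)$ and no two thick nodes of $S$ are identified in $S'$. This relation is transitive. Note that, in the second case, thick nodes keep their stabilisers.

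We will use the following fact about $G$--sets. If two elements $p,q$ are identified equivariantly, the stabiliser of the resulting class is $\gen{G_p,G_q}$ when $q\not\in G\cdot p$, and it is $\gen{G_p,g}$ when $q=gp$.

The finest state $S_0$ is tame. Indeed, by \eqref{eq:exit}, its nodes without vertices have $v=2$ and $w=1$. The other nodes carry finitely many orbits of sides. They arise from the vertex set of $X$ in finitely many equivariant steps, each of which either identifies the ends of an edge mapped into a block, or adjoins $G(I_e)$ to the stabiliser of an end of an edge $e$ with $I_e$ a top arc.

A \emph{band} is a triple $(e,e',J)$, where $e,e'$ are edges of $X$ and $J\sq I_e\cap I_{e'}$ is an arc. For a block $Y$ meeting $J$, the \emph{move} at $Y$ equivariantly identifies the points of $e$ and $e'$ over $Y\cap J$, as well as the sides $(e,\delta)$ and $(e',\delta)$ for each exit $\delta$ of $Y$ crossed by $J$. \emph{Adding} the band to a state means performing all these moves. If $J$ is a top arc, the moves at the two blocks containing its endpoints are \emph{one-sided}, as they involve one exit. The other moves are \emph{two-sided}.

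\begin{lem}\label{lem:move}
Let $S'$ be obtained from a tame state $S$ by a one-sided or two-sided move, which identifies nodes $p,q$ to a node $r$. Then $S'$ is tame, and the following hold.
\begin{enumerate}
\item If $p=q$, then $S'=S$ or $\iota(S')<\iota(S)$.
\item If the move is two-sided, then $S'$ is a reduction of $S$.
\item If the move is one-sided, then $\iota(S')\leq\iota(S)+1$. In case of equality, no two thick nodes are identified, and one of the following holds:
\begin{enumerate}
\item $p$ and $q$ lie in distinct orbits and one of them has weight $1$;
\item $r$ is thick, while $p$ and $q$ are not.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Tameness follows from the above description of $G_r$. The move identifies sides $s_i$ at $p$ with sides $s_i'$ at $q$, where $i=1$ or $i\in\{1,2\}$. Let $\delta_i$ be their exits. All these sides have stabiliser $C:=G(J)$. Let $\mu$ be the number of orbits of sides lost in the move. If $p=q$, then nodes and weights do not change, and part~(1) follows from \eqref{eq:orbit}.

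Suppose that $p\neq q$. By \eqref{eq:orbit}, the orbits $[s_i]$ and $[s_i']$ are distinct, so $\mu\geq 1$. We have
\[ \iota(S')-\iota(S)=2\ell-\mu, \]
where $\ell=w(p)+w(q)-w(r)$ if $q\not\in G\cdot p$, and $\ell=w(p)-w(r)$ otherwise.

\smallskip
{\bf Claim~1.} \emph{We have $\ell\leq 1$. If $w(p)=1$, then $G_p\leq G_q$.}

\smallskip\noindent
\emph{Proof of Claim~1.} If $w(p)=1$, then $G_p=C\leq G_q$. The inequality is clear unless the two orbits are distinct and, say, $w(p)=1$ and $w(q)>0$. In that case $G_r=G_q$ normalises $C$, so all sides at $r$ have stabiliser $C$ and $w(r)=w(q)$. \hfill$\blacksquare$

\smallskip
{\bf Claim~2.} \emph{Suppose that the move is two-sided and $\mu=1$. Then $\ell\leq 1/2$. If moreover $q\not\in G\cdot p$ and $w(p)=1/2$, then $G_p\leq G_q$.}

\smallskip\noindent
\emph{Proof of Claim~2.} Since $\mu=1$, the unordered pairs $\{[s_1],[s_1']\}$ and $\{[s_2],[s_2']\}$ coincide.

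Suppose first that $s_2=\sigma s_1$ and $s_2'=\tau s_1'$, where necessarily $\sigma\in G_p$ and $\tau\in G_q$. Both elements take $\delta_1$ to $\delta_2$, so $\sigma C=\tau C\neq C$. Thus $p$ and $q$ have weight at most $1/2$, and $w(p)=1/2$ implies $G_p=\gen{C,\sigma}\leq G_q$. If the orbits are distinct and both weights are $1/2$, then $G_p=G_q=G_r$ and $w(r)=1/2$. In all cases $\ell\leq 1/2$.

Otherwise, $s_2'=gs_1$ for some $g\in G$, and $[s_1']=[s_2]$. Then $q=gp$, and we can assume that $w(p)=1$. Distinct sides at $q$ now lie in distinct orbits, so $s_1'=gs_2$. Hence $g$ swaps $\delta_1$ and $\delta_2$, which shows that $C$ has index $2$ in $G_r=\gen{C,g}$. We obtain $w(r)=1/2$ and $\ell=1/2$. \hfill$\blacksquare$

\smallskip
By the claims, the index does not increase under a two-sided move and increases by at most $1$ under a one-sided move. Suppose that this bound is attained, so that $\ell>0$. If $q$ is thick, we must have $q\not\in G\cdot p$ and $\ell=w(p)$, and the claims give $G_p\leq G_q$. Then $r$ is the union of $q$ and of the $G_q$--translates of $p$, which are not thick. By symmetry, two thick nodes are never identified. Finally, equality for a one-sided move means $\ell=1$, which leaves only cases (a) and (b).
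\end{proof}

\begin{lem}\label{lem:limit}
Let $\mscr{S}$ be a directed family of tame states such that $S'$ is a reduction of $S$ whenever $S\leq S'$ in $\mscr{S}$. Then their union $U$ is tame, and it is a reduction of every $S\in\mscr{S}$. Moreover, each thick node of $U$ contains a thick node of some $S\in\mscr{S}$. If $S\in\mscr{S}$ has minimal index, no two thick nodes of $S$ are identified in $U$.
\end{lem}
\begin{proof}
Let $S\in\mscr{S}$ have minimal index. All later members of $\mscr{S}$ have the same index, and this gives the last statement.

A node of $U$ has weight $<1$ if it contains a vertex, or has two sides with different stabilisers, or has a side whose stabiliser has index $\geq 2$. It has weight $0$ under the same conditions with index $\geq 3$. Each of these conditions is witnessed by finitely many identifications. So every node of $U$ contains a node of the same weight of some member of $\mscr{S}$.

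Consider nodes $p_1,\dots,p_m$ of $U$ in distinct orbits, and finitely many sides in distinct orbits at each of them, say $n_j$ at $p_j$. In some $S'\geq S$ in $\mscr{S}$, these $n_j$ sides are represented at a single node of weight $w(p_j)$, for every $j$. Since all terms of the index are non-negative, we get $\sum_j(n_j-2w(p_j))\leq\iota(S')=\iota(S)$. Hence $\iota(U)\leq\iota(S)$.

A thick node of $U$ has the same stabiliser as a thick node of a member of minimal index. The stabiliser of any other node contains that of a side with index $\leq 2$. So $U$ is tame. A member of $\mscr{S}$ with the same index as $U$ has minimal index, so $U$ is a reduction of every member.
\end{proof}

\subsection{Folds}

A band $(e,e',[a,b])$ is a \emph{fold} of $S$ if the points of $e$ and $e'$ over $a$ are equivalent in $S$. A state is \emph{admissible} if it is obtained from $S_0$ by successively adding finitely many folds. A fold of $S$ is also a fold of any coarser state, so the admissible states form a directed family.

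By Lemma~\ref{lem:move}, a fold can only raise the index at its far end $b$. We need to show that this is compensated elsewhere.

Let $S$ be obtained from $S_0$ by adding a finite set of bands $\mc{B}$. Let $D$ be the disjoint union of the arcs $I_e$, where $e$ runs over orbit representatives of the edges on which $f$ is injective. The point of $ge$ over $y$ has \emph{coordinate} $g^{-1}y\in I_e\sq D$. In coordinates, $\mc{B}$ is a system of isometries on $D$ whose generators are restrictions of elements of $G$. Two sides $(e,\delta)$ and $(e',\delta)$ are equivalent in $S$ exactly when there is a \emph{chain} of edges $e=e_0,\dots,e_n=e'$ as follows. At each step, either $e_{i-1}$ and $e_i$ are joined by a translate of a band in $\mc{B}$ that crosses $\delta$, or $e_i=ge_{i-1}$ with $g\in G(I_{e_{i-1}})$. Steps of the second kind do not change coordinates.

Suppose that $\lambda>0$. Theorem~\ref{thm:imanishi} gives an equivariant subdivision of $X$ into \emph{cells}, which can be chosen to refine any given finite one. We call it \emph{adapted} to $\mc{B}$. A cell of type~(b) maps to a stable arc, because its image contains a stable arc $U$ and each interior point has a neighbourhood contained in a translate of $U$. Such a cell maps into a block. Thus the \emph{top cells}, namely those mapping to top arcs, are all of type~(a). In particular, a chain for one exit crossed by a top cell $c$ carries the whole of $c$ to a top cell $c'$ with the same image. We then call $c$ and $c'$ \emph{equivalent}. All their corresponding points and sides are equivalent in $S$.

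\begin{lem}\label{lem:loss}
Let $(e,e',[a,b])$ be a fold of an admissible state $S$. Suppose that the points of $e$ and $e'$ over $b$ are not equivalent. Then there are a block $Y$ and an exit $\delta$ of $Y$ crossed by $[a,b]$, such that $(e,\delta)$ and $(e',\delta)$ are inequivalent sides based at the same node.
\end{lem}
\begin{proof}
Suppose that there is no such exit. If $\lambda>0$, take a subdivision adapted to the bands of $S$ and to the new band. Then $[a,b]$ is a finite concatenation of arcs contained in blocks and of images of top cells of both $e$ and $e'$. If the two points over the start of such a piece are equivalent, so are those over its end. For an arc in a block this is (S1). For top cells, the sides at the first exit are equivalent by our assumption, so the cells are equivalent. Hence the points over $b$ are equivalent, a contradiction.

If $\lambda=0$, blocks are points and exits are directions. Let $t\in[a,b]$ be the supremum of the $y$ such that the points of $e$ and $e'$ over each point of $[a,y]$ are equivalent. A chain between two sides identifies all points over an initial arc of their exit. So $t\neq a$, and the points over $t$ are not equivalent, since otherwise $t=b$ or we could go past $t$.

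Let $\alpha$ be the isometry taking the coordinates of the part of $e$ over $[a,t]$ to those of the part of $e'$ over $[a,t]$. By our assumption, it satisfies the hypothesis of Lemma~\ref{lem:closed}. So it agrees with a word over some arc $[y,t]$. This word lifts to a sequence of translates of bands, all containing $[y,t]$, that leads from $e$ to some edge $ge'$. Since the word agrees with $\alpha$, the element $g$ fixes $[y,t]$. By (S3) and (S2), the points of $e$ and $e'$ over $t$ are equivalent, a contradiction.
\end{proof}

\begin{lem}\label{lem:fold}
Admissible states are tame. If $S\leq S'$ are admissible, then $S'$ is a reduction of $S$.
\end{lem}
\begin{proof}
The state $S'$ is obtained from $S$ by adding the folds that define $S'$. By induction, it therefore suffices to consider a single fold $(e,e',[a,b])$ of a tame admissible state $S$. If $[a,b]$ lies in a block, nothing changes. So let $[a,b]$ be a top arc.

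If the points over $b$ are not equivalent, we first perform the move at the block given by Lemma~\ref{lem:loss}, which lowers the index without changing nodes. We then perform the move at the block of $b$. By Lemma~\ref{lem:move}(3), the result is a reduction of $S$.

In either case, the points over $a$ and the points over $b$ are now equivalent. By Lemma~\ref{lem:move}, every further move of the band is a reduction, whatever the order in which we perform them. We conclude by applying Lemma~\ref{lem:limit} to the states obtained by finitely many of these moves.
\end{proof}

Call a block \emph{regular} if it contains no image of a vertex of $X$ and has exactly two exits, and these have the same stabiliser, of index $\leq 2$ in that of the block. Every $I_e$ that meets a regular block crosses both its exits, so a regular block contains no branch points.

\begin{prop}\label{prop:blocks}
All but finitely many orbits of blocks are regular. For every block $Y$, the group $G_Y$ has finitely many orbits of exits. It is generated by a finite set, the stabilisers of finitely many exits of $Y$, and the stabilisers of finitely many vertices of $X$ mapping into $Y$.
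\end{prop}
\begin{proof}
Let $S_{\infty}$ be the union of all admissible states. It is tame by Lemmas~\ref{lem:limit} and~\ref{lem:fold}. We show that its nodes are the blocks and its sides are the exits.

Consider two points of $X$ with the same image, and join them by a path. After subdividing the path and discarding the pieces on which $f$ is constant, it maps to a closed edge path in a finite subtree of $T$. A backtrack in this edge path defines a fold, and after adding the fold we can delete the backtrack. Repeating this, we reach an admissible state in which the two points are equivalent. Any arc in a block is covered by finitely many $I_e$, so (S1) now shows that points mapping to the same block are equivalent in $S_{\infty}$. Finally, given sides $(e,\delta)$ and $(e',\delta)$, the band $(e,e',I_e\cap I_{e'})$ is a fold of some admissible state, so these sides are equivalent in $S_{\infty}$.

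Every block has an exit, so the blocks that contribute $0$ to $\iota(S_{\infty})$ are regular. The proposition now follows from tameness of $S_{\infty}$.
\end{proof}

\subsection{Simplicial trees}

The next two propositions are only needed for the construction of models. The first plays the role that Scott's lemma has in \cite{Gui08}.

\begin{prop}\label{prop:tree}
If $\lambda>0$, then $G$ acts on a simplicial tree $\G$ with finitely many orbits of edges and with the following properties. Edge-stabilisers are stabilisers of exits. Each vertex-stabiliser is the stabiliser of a block or contains an edge-stabiliser with index $\leq 2$. The stabiliser of every block fixes a vertex.
\end{prop}
\begin{proof}
Let $S$ be admissible and let $P$ be a subdivision adapted to its bands. Let $\G(S,P)$ be the graph whose vertices are the nodes containing an endpoint of a cell, and whose edges are the equivalence classes of top cells. It is connected, being a quotient of $X$, and $G$ acts on it without inversions and with finitely many orbits of edges. Edge-stabilisers are stabilisers of exits. A node that is not a vertex consists of corresponding interior parts of the cells in one class, so it has weight $1$ and two sides. If $P'$ is an adapted refinement of $P$, then equivalent top cells of $P$ contain equivalent top cells of $P'$, so $\G(S,P')$ is a subdivision of $\G(S,P)$.

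The state $S_{\infty}$ has finitely many orbits of thick nodes. By Lemma~\ref{lem:limit}, there is thus an admissible state $S_*$ of minimal index such that
\begin{equation}\label{eq:thick}
\text{the thick nodes of every admissible $S\geq S_*$ map bijectively to those of $S_{\infty}$.}
\end{equation}
Set $\G:=\G(S_*,P)$ for some adapted $P$. By \eqref{eq:thick}, the thick vertices of $\G$ have the same stabilisers as the thick blocks. The stabiliser of any other vertex or block contains an edge-stabiliser with index $\leq 2$. It only remains to show that $\G$ is a tree.

\smallskip
{\bf Claim.} \emph{Let $S\geq S_*$ be admissible, and let $P'$ be adapted to the bands of both states. Then the map $\G(S_*,P')\ra\G(S,P')$ is a homotopy equivalence.}

\smallskip\noindent
\emph{Proof of Claim.} Each fold can be added one cell at a time, and its pieces inside blocks have no effect. So it suffices to consider a fold between admissible states $S_1\leq S_2$ above $S_*$ that identifies two inequivalent top cells $c,c'$ with the same initial node. Let $q,q'$ be their terminal nodes and $C$ the stabiliser of their image.

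The move at the initial block lowers the index, and $\iota(S_2)=\iota(S_1)$. Hence the move at the terminal block, performed next, raises the index by $1$, and the remaining moves identify no two thick nodes. Case~(b) of Lemma~\ref{lem:move}(3) would produce a thick node of $S_2$ containing no thick node of $S_1$, against \eqref{eq:thick}. So $q\not\in G\cdot q'$ and, say, $G_{q'}=C$.

For each $gC\in G/C$, attach to $\G(S_1,P')$ a new edge from $gq'$ to $gq$, and a triangle bounded by this edge, $gc$ and $gc'$. This does not change the homotopy type. The new edges form a forest, as each vertex $gq'$ meets only one of them. Contracting its components turns the triangles into bigons, no two of which share an edge. Squeezing each bigon to an edge yields $\G(S_2,P')$. Both operations are homotopy equivalences. \hfill$\blacksquare$

\smallskip
Suppose that $\G$ contains an embedded cycle $\gamma$, represented by top cells $c_1,\dots,c_m$. Adding finitely many folds, we find an admissible $S\geq S_*$ in which any two sides of the $c_i$ with the same exit are equivalent. Let $P'$ refine $P$ and be as in the claim. Consider an edge of $\G(S,P')$ traversed by the image of $\gamma$, and an exit $\delta$ that it crosses. The image of $\gamma$ traverses this edge exactly when one of the arcs $f(c_i)$ crosses $\delta$. Now, $\delta$ is a union of blocks, and each $f(c_i)$ ends in the block where the next one starts. So these arcs enter $\delta$ as often as they leave it. Hence the image of $\gamma$ is null-homologous, contradicting the claim.
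\end{proof}

\begin{prop}\label{prop:base}
If $\lambda=0$, then $G\acts T$ has a model.
\end{prop}
\begin{proof}
Every arc is a finite union of stable arcs, so the maximal stable subtrees form a transverse covering. Let $\Theta$ be its skeleton. Subgroups that are elliptic in $T$ are elliptic in $\Theta$. A point lying in two maximal stable subtrees is not regular, so $\Theta$ has finitely many orbits of edges by Proposition~\ref{prop:blocks}.

Let $Y$ be a maximal stable subtree, and set $N:=G_Y$, $K:=G(Y)$ and $Q:=N/K$. The group $Q$ acts on $Y$ with trivial arc-stabilisers, and it is finitely generated relative to a finite family $\mc{H}$ of elliptic subgroups. A point $y\in Y$ with $|Q_y|>2$ is not regular, and two directions of $Y$ in the same $G$--orbit are in the same $N$--orbit. So there are finitely many $Q$--orbits of such points, and we add to $\mc{H}$ the stabilisers of representatives.

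Consider a Grushko decomposition of $Q$ relative to $\mc{H}$. Every point-stabiliser of $Y$ is elliptic in its Bass--Serre tree. If a vertex group is not elliptic in $Y$, then Theorem~\ref{thm:guirardel} applies to its action on its minimal subtree. We enlarge the resulting skeleton by finitely many orbits, so that it has a vertex for every point with nontrivial stabiliser, and for at least one point. This is a model of that action. Blowing up the Grushko tree to these models gives a model of $Q\acts Y$, hence of $N\acts Y$.

Now blow up each vertex $Y$ of $\Theta$ to this model. Properties (M1) and (M3) hold, and (M2) can only fail for an old edge $(y,Y)$ with $N_y\neq K$. In this case $y$ is the only point of $Y$ fixed by $N_y$. So the point vertex to which the edge is attached has stabiliser exactly $N_y$, and it meets no other old edge of this kind. The offending edges therefore form disjoint stars, centred at the vertices $y$ and with stabilisers $G_y$. Collapsing these stars yields a model.
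\end{proof}

\subsection{The induction}

We now have all the ingredients for the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda=0$, the theorem follows from Propositions~\ref{prop:blocks} and~\ref{prop:base}. Suppose that $\lambda>0$, and that the theorem holds for all marked actions with a smaller value of $\lambda$.

Let $Y$ be a block, let $x\in Y$, and set $A:=G_Y$. Let $\delta_1,\dots,\delta_r$ represent the $A$--orbits of exits of $Y$, and let $u_j$ be the frontier point of $\delta_j$. Choose top arcs $[y_j,z_j]$ with $y_j\in Y$ and $z_j\in\delta_j$, taking $y_j=u_j$ if $u_j\in Y$. Consider the pairs $(\{1\},x)$ and $(G_{\delta_j},y_j)$, together with the pairs $(G_v,f(v))$, where $v$ runs over representatives of the $A$--orbits of vertices of $X$ mapping into $Y$. Let $Y_0\sq Y$ be the convex hull of the $A$--orbits of these finitely many points. By Proposition~\ref{prop:blocks}, we have defined a marking of $A\acts Y_0$.

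The $G$--stabiliser of any point of $Y$ is contained in $A$. So stabilisers and levels in $Y_0$ are the same for $A$ and for $G$. All directions of $Y_0$ have level $<\lambda$, and hence the theorem holds for $A\acts Y_0$.

\smallskip
{\bf Claim.} \emph{Let $d$ be a direction at a point $z\in Y$ with $d\cap Y_0=\emptyset$. Then there are $a\in A$ and $j$ such that $z\in a[y_j,z_j]$ and $az_j\in d$.}

\smallskip\noindent
\emph{Proof of Claim.} Some $I_e$ contains an initial arc of $d$. Its endpoint in $d$ is the image of a vertex and does not lie in $Y_0$, so it does not lie in $Y$. It belongs to some exit $a\delta_j$, which is then contained in $d$. On the other hand, $ay_j\in Y_0$ is not in $d$. \hfill$\blacksquare$

\smallskip
We prove part~(1) at $x$. When $z=x$ in the claim, $a^{-1}x$ is the last point of $Y_0$ on $[y_j,z_j]$. So there are at most $r$ $G_x$--orbits of directions at $x$ that miss $Y_0$. The other directions fall into finitely many orbits by induction. Also by induction, $G_x=A_x$ is generated by a finite set and finitely many subgroups of three kinds: stabilisers of directions at $x$, stabilisers of vertices of $X$ mapping to $x$, and groups $aG_{\delta_j}a^{-1}$ with $ay_j=x$. Those of the second kind are trivial or are conjugates of the $H_i$ as in the statement. Those of the third kind fix a direction at $x$, by \eqref{eq:exit}. This proves part~(1).

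For part~(2), assume DCC. We first show that $Y=Y_0$. A point $z\in Y\setminus Y_0$ is not the image of a vertex, so it has at least two directions, one of which misses $Y_0$. By the claim, we can assume that $z\in(y_j,u_j)$ for some $j$ with $u_j\not\in Y$. For $z'\in(z,u_j)$, the group $G_{z'}$ preserves $Y_0$, and every arc from $z'$ to $Y_0$ passes through $z$. Hence $G_{z'}=G([z,z'])$. By DCC, this group does not depend on $z'$ when $z'$ is close to $u_j$. So $[z',u_j]$ is stable for such $z'$. This is absurd, as $[z',u_j]$ crosses $\delta_j$ and has level $\lambda>0$.

Thus a branch point of $T$ in $Y$ is a branch point of $Y_0$ or a translate of some $u_j$. By induction, these points fall into finitely many orbits. Only finitely many orbits of blocks contain branch points, by Proposition~\ref{prop:blocks}, and part~(2) follows.

For part~(3), take the tree $\G$ of Proposition~\ref{prop:tree}. By \eqref{eq:exit}, its edge-stabilisers are direction-stabilisers. Blow up each vertex whose stabiliser is that of a block $Y$ to a model of $G_Y\acts Y_0$. The remaining vertices have stabilisers that are elliptic in $T$, and we declare them to be point vertices. A subgroup that is elliptic in $T$ preserves a block, so it fixes a vertex of $\G$. By Lemma~\ref{lem:acc}, it then fixes a point vertex of the blow-up. So the blow-up is a model.
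\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Any point of $T$, with the trivial subgroup, is a marking. Theorem~\ref{thm:main} and Lemma~\ref{lem:acc} give parts~(1) and~(3), and the second half of part~(2).

Let $\Delta$ be a model. If $G_x\not\in\mc{F}$, then $x$ is the only point fixed by $G_x$. By (M1), the group $G_x$ then equals the stabiliser of a point vertex of $\Delta$, and this vertex determines $x$. This proves the first half of part~(2).

For part~(4), suppose that arc-stabilisers are root-closed. Then the quotients $V/G(Y)$ in (M3) are torsion-free. So edges at axial vertices have stabilisers in $\mc{F}$, and the vertices of Seifert type are quadratically hanging with fibre in $\mc{F}$ relative to $\mscr{E}$. The edges at such a vertex whose stabiliser is not the fibre correspond injectively to boundary lines in the universal cover of the surface.

Each of these surfaces carries an arational foliation, so it is filled by finitely many two-sided essential simple closed geodesics. For each of these curves, we blow up $\Delta$ along it and collapse the old edges. We also consider, for each orbit of edges of $\Delta$ with stabilisers in $\mc{F}$, the tree obtained by collapsing all other edges. This gives finitely many $G$--trees $\Delta_1,\dots,\Delta_m$ over $\mc{F}\cup{\rm Ess}(\mc{F},\mscr{E})$ and relative to $\mscr{E}$. It suffices to show that a subgroup $H$ that is elliptic in all of them preserves a point or a line of $T$.

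Any two boundary lines are separated by a lift of one of the chosen curves. So the distance between two point vertices of $\Delta$ is at most twice the sum of the distances between their images in the $\Delta_i$. Hence $H$ has bounded orbits in $\Delta$ and fixes a vertex. We are done unless this vertex is of Seifert type, with subtree $Y$. In that case, no element of $H$ crosses any of the chosen curves. So the image of each element in the surface group is trivial or peripheral, and it is elliptic in $Y$. The surface group acts on $Y$ with trivial arc-stabilisers, and two nontrivial elements with distinct fixed points would have a loxodromic product. So $H$ fixes a point of $Y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Direction-stabilisers are finitely generated, so each fixes an initial arc and ACC holds by Lemma~\ref{lem:acc}. Let $T_0$ be the minimal subtree, or a global fixed point if there is one. If $x\not\in T_0$, or if $G_x$ fixes a point other than $x$, then $G_x$ is the stabiliser of a direction at $x$. Otherwise $G_x$ is a vertex group of a model of $G\acts T_0$, by (M1). The edge groups of this model are extensions of direction-stabilisers with finite or virtually cyclic quotient, so they are of type $F_n$. If a group of type $F_n$ splits as a finite graph of groups with edge groups of type $F_n$, then the vertex groups are of type $F_n$ \cite{HW21}. The corollary follows.
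\end{proof}

\section{Examples}\label{sect:examples}

We now show that neither chain condition can be removed. The first example is a metric version of the splittings in \cite[p.\,450]{BF91}.

\begin{ex}\label{ex:dcc}
Let $R$ be the rooted binary tree whose vertices at depth $n$ are the cosets of $\gen{a^{2^n}}$ in $\gen{a}$, with edges of length $2^{-n}$ at depth $n$. Add to $R$ the orbit of the limit $\xi$ of the vertices $\gen{a^{2^n}}$. The stabiliser of $\xi$ is trivial. Gluing copies of $R$, we obtain a minimal action of $\gen{a}*\gen{b}$ on an $\R$--tree in which $b$ fixes $\xi$. Direction-stabilisers are cyclic, so ACC holds. However, there are branch points with the pairwise non-conjugate stabilisers $\gen{a^{2^n}}$, for $n\geq 1$.
\end{ex}

Theorem~\ref{thmC} is proved with an infinite folding sequence, in the spirit of \cite{Dun98}. Each step relies on the following computation.

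\begin{lem}\label{lem:pingpong}
Let $Q=D*\gen{a}*\gen{\beta}$, with $a,\beta$ of infinite order. Set $L:=D*\gen{a}$, $R:=D*\gen{\beta}$, $g:=\beta a$ and $E:=\gen{L,gRg^{-1}}$. Then $E=L*gRg^{-1}$ and $E\cap R=D=g^{-1}Eg\cap L$. In particular, $g\not\in E$.
\end{lem}
\begin{proof}
Let $p,p'$ be the vertices with stabilisers $L,R$ in the Bass--Serre tree of $Q=L*_DR$. The geodesic from $p$ to $gp'$ has vertices $p,p',gp,gp'$. Since $D$ is malnormal in $L$ and in $R$, no nontrivial element of $L$ or $gRg^{-1}$ fixes its middle edge. Ping-pong on the two half-trees determined by this edge shows that $E$ is the free product of these groups. It also shows that the elements of $E\setminus L$ move $p'$, and those of $E\setminus gRg^{-1}$ move $gp$. So $E\cap R=L\cap R=D$ and $E\cap gLg^{-1}=gDg^{-1}$. Finally, $g\in E$ would imply $R\leq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
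Write $G=B_0*\gen{\tau_1}$ with $B_0\cong F_2$. Fix $a\in B_0\setminus\{1\}$ and a basis $b_1,b_2,\dots$ of an infinite-rank subgroup of $B_0$. Set $C_n:=\gen{b_1,\dots,b_n}$.

We construct metric simplicial $G$--trees $T_n$ with a base vertex $x$, and elements $\tau_n\in G$. There is one orbit of \emph{loop edges}, that of the oriented edge $e_n=[x,\tau_nx]$, whose stabiliser is $D_n:=\tau_nC_n\tau_n^{-1}$. The other edges are called \emph{hanging}, and they form $n-1$ orbits. The stabiliser of $x$ is
\[ B_n=B_0*D_1*\dots*D_n. \]
The tree $T_1$ is given by the decomposition of $G$ as an HNN extension of $B_1$ with stable letter $\tau_1$.

Given $T_n$, use the notation of Lemma~\ref{lem:pingpong} with $D=D_n$ and $\beta=\tau_nb_{n+1}\tau_n^{-1}$. Thus $L$ fixes $x$ and $R$ fixes $\tau_nx$. Subdivide $e_n$ into three equal parts $[x,w]$, $[w,z]$ and $[z,\tau_nx]$. Fold equivariantly so that $L$ fixes $[x,w]$ and $R$ fixes $[w,\tau_nx]$. The stabiliser of $w$ becomes $L*_DR=Q$, and that of $z$ becomes $R$. Then fold $[w,x]$ with $g[w,z]$, and call the result $T_{n+1}$. It has a new hanging edge $h=[x,w]$ with stabiliser $E$. The stabiliser of $x$ is now $B_n*_LE=B_n*gRg^{-1}$. So $T_{n+1}$ has the required form, with $\tau_{n+1}:=g\tau_n$.

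By Lemma~\ref{lem:pingpong} and the equality $B_n\cap E=L$, the map $T_n\ra T_{n+1}$ has the following properties.
\begin{enumerate}[(i)]
\item It takes $e_n$ to the geodesic $h\cup g^{-1}h\cup g^{-1}e_{n+1}$, whose pointwise stabiliser is $D_n$.
\item No element of $B_n\setminus D_n$ fixes $h\cup g^{-1}h$.
\item Distinct hanging edges of $T_n$ map to distinct hanging edges, outside the orbit of $h$.
\end{enumerate}

Consider an edge path in some $T_n$, and let $c_m$ be the geodesic obtained by tightening its image in $T_m$. The number of loop edges in $c_m$ cannot increase, so it is eventually constant. From then on, by (i) and (iii), the image of $c_m$ in $T_{m+1}$ can only backtrack where two loop edges of $c_m$ share their initial vertex. By (ii), at most one edge on either side is cancelled there. So every loop edge of $c_{m+1}$ meets a hanging edge of $c_{m+1}$ at its initial vertex, and no cancellation occurs afterwards.

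Hence all distances are eventually constant. The direct limit $T$ of the $T_n$ is therefore an $\R$--tree, and each of its arcs lifts isometrically to some $T_n$. The image of $e_1$ lies on the axis of $\tau_1$ and its translates cover $T$, so the action is minimal.

By (i) and (iii), the images of hanging edges in $T$ are stable arcs with finitely generated stabilisers, and the image of $e_n$ has stabiliser $D_n$. Every arc of $T$ is a finite union of subarcs of hanging edges and of images of loop edges. So it contains a stable arc, and its stabiliser is finitely generated by Howson's theorem.

Finally, $G_x=\bigcup_nB_n$ is not finitely generated. The hanging edges give infinitely many orbits of directions at $x$, all with finitely generated stabilisers. Every other direction at $x$ comes from the terminal end of a loop edge, so its stabiliser is $G_x$--conjugate to $\bigcup_nC_n\leq B_0$. Thus each direction-stabiliser at $x$ is contained in a finitely generated subgroup of $G_x$, which completes the proof.
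\end{proof}

\end{document}
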